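\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pv}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CM}{\mathrm{CM}_n(\boldsymbol{D})}
\newcommand{\Ds}{D^{\star}}
\newcommand{\convd}{\overset{d}{\longrightarrow}}
\newcommand{\convp}{\overset{\Pv}{\longrightarrow}}

\title{First passage percolation with infinite variance degrees:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baroni, van der Hofstad and Komj\'athy studied first-passage percolation on the
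configuration model with i.i.d.\ power-law degrees of infinite variance. They
showed that, when the associated branching process explodes, the passage time
between two uniform vertices converges in law to the sum of two independent
explosion times. We give a short proof from first principles. We explore from
each source until we meet a vertex of degree slightly below $\sqrt n$. A direct
count shows that the explorations agree with two branching processes up to that
moment, and two light edges then complete the path. The same argument gives
their $\log\log n$ theorem for weights bounded away from zero, without using
any earlier result on graph distances.
\end{abstract}

\noindent\emph{Keywords:} configuration model, power-law degrees, first passage
percolation, explosion.

\section{Introduction}

\subsection{The model}

In many communication and social networks a few nodes have far more links than
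the rest, and these nodes can carry a message across the network very quickly.
First-passage percolation on the configuration model is a basic setting in
which to measure this effect: the degrees follow a power law, and crossing an
edge takes a random time.

Let $D$ be an integer-valued random variable such that, for some
$\tau\in(2,3)$ and $c_1,C_1>0$,
\begin{equation}\label{eq:D}
\Pv(D\ge2)=1,\qquad
c_1x^{1-\tau}\le\Pv(D>x)\le C_1x^{1-\tau}\quad(x\ge1).
\end{equation}
To build the multigraph $\CM$, give the vertices of $[n]=\{1,\dots,n\}$
independent numbers of half-edges, each distributed as $D$. If the sum is odd,
give vertex $n$ one more. Then match the $L_n$ half-edges uniformly at random.
The edges receive i.i.d.\ weights distributed as a random variable
$Y\in[0,\infty)$, whose distribution function $F_Y$ need not be continuous.

Throughout, $u$ and $v$ are independent uniform vertices. The \emph{passage
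time} $W_n(u,v)$ is the least total weight of a path from $u$ to $v$. The
\emph{hopcount} $H_n(u,v)$ is the number of edges of a path of least weight,
chosen arbitrarily if there are several, and $\mathcal D_n(u,v)$ is the graph
distance. All three are infinite if there is no path.

Put $\mu=\E[D]$, define $\Ds$ by $\Pv(\Ds=d)=d\,\Pv(D=d)/\mu$, and let
$B=\Ds-1$. Since
$\mu\Pv(\Ds>x)=x\Pv(D>x)+\int_x^\infty\Pv(D>y)\,dy$, there are $c_2,C_2>0$ with
\begin{equation}\label{eq:Ds}
c_2x^{2-\tau}\le\Pv(\Ds>x)\le C_2x^{2-\tau}\quad(x\ge1).
\end{equation}

\paragraph{Notation.}
The arrows $\convd$ and $\convp$ denote convergence in distribution and in
probability. We write w.h.p.\ for ``with probability tending to one as
$n\to\infty$''.

\begin{definition}[Branching process and explosion time]\label{def:bp}
Let $\mathcal T$ be the Galton--Watson tree in which the root has offspring law
$D$ and all other vertices have offspring law $B$, hence degree law $\Ds$. Give
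its edges i.i.d.\ weights distributed as $Y$, and let $t(x)$ be the weight of
the path from the root to $x$. The \emph{explosion time} is
\[
V=\inf\{r\ge0:\ t(x)\le r\text{ for infinitely many }x\}.
\]
We call $\mathcal T$ \emph{explosive} if $\Pv(V<\infty)>0$.
\end{definition}

This is the age-dependent process of \cite[Section 2.2]{BHK}, with $t(x)$ the
time at which $x$ dies and its children are born. In \cite{BHK}, explosiveness
means that, with positive probability, infinitely many individuals are alive at
a finite time. Since families are finite, this implies $\Pv(V<\infty)>0$.

\subsection{Previous results}

For exponential weights, Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH}
proved that $W_n(u,v)$ converges to a sum of two explosion times. For unit
weights, van der Hofstad, Hooghiemstra and Znamenski \cite{HHZ} proved that
distances are asymptotic to $2\log\log n/|\log(\tau-2)|$.

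Baroni, van der Hofstad and Komj\'athy \cite{BHK} extended these results to
Theorems \ref{thm:1} and \ref{thm:2} below. Their proof of the first imports
from \cite{BHH} a coupling of the first $n^\rho$ exploration steps, for a small
$\rho>0$. They then delete the heavy edges, use a construction of Janson
\cite{Janson} to view what is left as a power-law configuration model, and
climb through layers of increasing degree with a lemma from \cite{BHKcomp}.
Their proof of the second applies the distance theorem of \cite{HHZ} to the
giant component of the percolated graph.

Percolation and layering were developed further in \cite{BHKtight,AK}, to treat
fluctuations and general non-explosive weights. There are analogues of
Theorem \ref{thm:1} for spatial graphs \cite{KL} and preferential attachment
graphs \cite{JK}; see \cite[Appendix A.6]{BKLLS} for a recent outline of the
iterative path construction in the spatial setting. Dereich and Ortgiese
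\cite{DO} describe the optimal path near its endpoints.

\subsection{Our results}

We give new proofs of the following two theorems. They are Theorems 1.6 and 1.8
in the arXiv version of \cite{BHK}, where $F_Y$ is assumed continuous. We
assume \eqref{eq:D} throughout.

\begin{theorem}[Explosive weights, \cite{BHK}]\label{thm:1}
If $\mathcal T$ is explosive, then $V<\infty$ almost surely, and
\[
W_n(u,v)\convd V^{(1)}+V^{(2)},
\]
where $V^{(1)}$ and $V^{(2)}$ are independent copies of $V$.
\end{theorem}

\begin{theorem}[Weights bounded away from zero, \cite{BHK}]\label{thm:2}
If $Y=1+X$ with $\inf\operatorname{supp}(X)=0$, then both
$W_n(u,v)/\log\log n$ and $H_n(u,v)/\log\log n$ converge in probability to
$2/|\log(\tau-2)|$.
\end{theorem}

\subsection{Overview of the proofs}

Since $\tau<3$, we can fix $\delta\in(0,\frac14)$ such that
\begin{equation}\label{eq:delta}
(\tfrac12+2\delta)(\tau-1)<1.
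\end{equation}
Call a vertex, of the graph or of a tree, a \emph{hub} if its degree exceeds
$h_n=n^{1/2-\delta}$. Let
\[
T_n=\inf\{t(x):\ x\text{ is a hub of $\mathcal T$ other than the root}\},
\qquad R_n=T_n^{(1)}+T_n^{(2)},
\]
where the superscripts refer to two independent copies
$\mathcal T^{(1)},\mathcal T^{(2)}$ of $\mathcal T$. Both theorems follow from
one comparison, valid for every weight distribution.

\begin{proposition}[Reduction to the nearest hubs]\label{prop}
Fix $\ell>0$ with $F_Y(\ell)>0$. Uniformly in $-\infty\le a\le b\le\infty$,
\[
\Pv\big(a\le W_n(u,v)\le b+2\ell\big)\ \ge\ \Pv(a\le R_n\le b)-o(1).
\]
\end{proposition}

The proof has three ingredients.
\begin{enumerate}
\item The vertices of $\mathcal T$ explored up to the first hub have total
degree of order $h_n=o(\sqrt n)$ (Lemma \ref{lem:size}).
\item A forest of total degree $o(\sqrt n)$ appears at $u$ and $v$, as an
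induced subgraph, with at least $1-o(1)$ times its branching process
probability (Lemma \ref{lem:count}).
\item W.h.p.\ all hubs are within passage time $\ell$ of a single vertex
(Lemma \ref{lem:hubs}).
\end{enumerate}
Theorem \ref{thm:1} then holds because $T_n\uparrow V$. For Theorem
\ref{thm:2} we only have to estimate $T_n$ on the tree.

\subsection{Discussion and related problems}

The plan of exploring from both ends and joining the two explorations through
vertices of high degree is that of \cite{BHK}, and the exploration is
Dijkstra's algorithm, as in \cite{BHH}. The use of a well-connected core goes
back at least to Reittu and Norros \cite{RN}; see also \cite{HHZ}. Parallel
edges provide cheap connections between large vertices already in the
infinite-mean model of \cite{BHHextreme}. Counting the placements of a fixed
tree is a standard way to prove local convergence \cite[Chapter 4]{vdH}.

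The simplification comes from where we stop. With Jensen's inequality, the
placement count works up to total degree $o(\sqrt n)$ and compares the graph
directly with the limiting tree. On the other hand, a vertex of degree
$n^\beta$ has many edges to the largest vertex once $\beta>(\tau-2)/(\tau-1)$.
These two ranges overlap exactly when $\tau<3$. No intermediate scale is left
to cross, so percolation and layers are not needed. We also need no criterion
for explosion, and no result of the papers cited above enters the proofs.

Proposition \ref{prop} shows that, for any weight distribution and any
constants $a_n$, the sequence $W_n(u,v)-a_n$ is tight if and only if $R_n-a_n$
is; see \eqref{eq:sandwich}. For our degrees, this turns the tightness problem
for passage times posed in \cite{AK} into a question about $\mathcal T$. The
method does not give the hopcount in the explosive case, and
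Lemma \ref{lem:count} uses that the degrees are i.i.d.

\section{Preliminaries}

This section proves the three lemmas listed in the overview.

\subsection{Exploring the tree up to the first hub}\label{sec:explore}

Order the children of each vertex of $\mathcal T$, and name each vertex by the
word of child numbers leading to it from the root $x_0$. Given
$x_0,\dots,x_{j-1}$, let $x_j$ minimize $t$ among their children that are not
yet listed, breaking ties lexicographically. Every unlisted vertex is one of
these children or descends from one, so
\begin{equation}\label{eq:order}
t(x)\ge t(x_j)\qquad\text{for all }x\notin\{x_0,\dots,x_{j-1}\}.
\end{equation}
Hence $t(x_j)\uparrow V$. The choice of $x_j$ uses only the degrees of
$x_0,\dots,x_{j-1}$ and the weights of the edges incident to them. Therefore
$\deg x_1,\deg x_2,\dots$ are i.i.d.\ copies of $\Ds$.

Stop at the first $J=J_n\ge1$ for which $x_J$ is a hub. Almost surely each
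$J_n$ is finite and $J_n\uparrow\infty$. By \eqref{eq:order},
\begin{equation}\label{eq:TV}
T_n=t(x_{J_n})\uparrow V\qquad\text{almost surely.}
\end{equation}

\begin{lemma}[Total degree of the stopped exploration]\label{lem:size}
Let $S_n=\sum_{j=0}^{J}\deg x_j$. Then the sequence $S_n/h_n$ is tight.
\end{lemma}

\begin{proof}
Let $q=\Pv(\Ds>h_n)$. By \eqref{eq:Ds},
\[
\E\Big[\sum_{j=1}^{J-1}\deg x_j\Big]
=\sum_{j\ge1}(1-q)^{j-1}\,\E[\Ds;\Ds\le h_n]
\le\frac1q\int_0^{h_n}\Pv(\Ds>x)\,dx=O(h_n).
\]
For $K\ge1$ we have
$\Pv(\deg x_J>Kh_n)=\Pv(\Ds>Kh_n)/q\le(C_2/c_2)K^{2-\tau}$. Finally,
$\deg x_0$ does not depend on $n$.
\end{proof}

\subsection{Counting forests in the configuration model}

A \emph{shape} $f$ is a possible outcome of the stopped explorations of
$\mathcal T^{(1)}$ and $\mathcal T^{(2)}$, where we record only the set of
words listed in each tree and their degrees $d_x$ in that tree. There are
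countably many shapes. We regard $f$ as a forest with two roots, and write
$s(f)=\sum_{x\in f}d_x$. Let $Q_f$ be the event that the two trees contain the
words of $f$, with the degrees $d_x$. This event does not involve the weights,
and
\begin{equation}\label{eq:Q}
\Pv(Q_f)=\prod_{x\in f}\Pv(D=d_x)
\prod_{x\in f\text{ not a root}}\frac{d_x}{\mu}.
\end{equation}

To define the same event in $\CM$, number the half-edges at each vertex. The
\emph{unfolding} at $u$ is the tree of non-backtracking walks from $u$. The
children of its root correspond, in order, to the half-edges of $u$. The
children of any other walk correspond, in order, to the half-edges at its
endpoint other than the one by which it arrived. The unfolding inherits degrees
and weights from the graph.

Let $\widetilde Q_f$ be the event that
\begin{itemize}
\item the unfoldings at $u$ and $v$ contain the words of $f$, with the degrees
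$d_x$;
\item these words lead to distinct vertices of $\CM$, and those vertices span
no edge or loop other than the edges of $f$.
\end{itemize}

\begin{lemma}[Probability of an induced forest]\label{lem:count}
If $s=s(f)\le\sqrt n$, then
\[
\Pv(\widetilde Q_f)\ge(1-s^2/n)^3\,\Pv(Q_f).
\]
\end{lemma}

\begin{proof}
Let $f$ have $k$ vertices and $m=k-2$ edges. All degrees are at least $2$, so
$2k\le s$ and $L_n\ge2n$.

A \emph{placement} maps the vertices of $f$ injectively into $[n-1]$, and gives
each non-root $x$ a number in $[d_x]$, that of the half-edge by which it is
entered. (We avoid vertex $n$ because of the parity correction.) There are at
least $(n-k)^k\prod_{x\text{ not a root}}d_x$ placements. Each one prescribes
$u$, $v$, the degrees of $k$ vertices, and $m$ disjoint pairs of half-edges.
At most one placement is realized, since it can be read off from the
unfoldings.

Fix a placement. The event $I$ that $u$, $v$ and the $k$ degrees are as
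prescribed has probability $n^{-2}\prod_{x\in f}\Pv(D=d_x)$. Given $I$ and all
other degrees, the $m$ prescribed pairs are formed with probability
\[
\prod_{j=1}^m\frac1{L_n-2j+1}\ge L_n^{-m}.
\]
Given these pairs too, the other half-edges are matched uniformly. So the $k$
vertices span a further edge or loop with probability at most
$\binom s2/(L_n-2m-1)\le s^2/n$.

Now $\E[L_n\mid I]\le s+(n-k)\mu+1\le\mu n+s$, so Jensen's inequality gives
$\E[L_n^{-m}\mid I]\ge(\mu n+s)^{-m}$. Summing over placements and using
\eqref{eq:Q}, we obtain
\[
\Pv(\widetilde Q_f)\ge\Pv(Q_f)\,
\Big(1-\frac kn\Big)^{k}\Big(1+\frac s{\mu n}\Big)^{-m}
\Big(1-\frac{s^2}n\Big).
\]
By Bernoulli's inequality, each of the last three factors is at least
$1-s^2/n$.
\end{proof}

\subsection{Passage times between hubs}

\begin{lemma}[All hubs are close]\label{lem:hubs}
If $p=F_Y(\ell)>0$, then w.h.p.\ every two hubs of $\CM$ are joined by a path
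of weight at most $2\ell$.
\end{lemma}

\begin{proof}
Put $\Delta=n^{1/2+2\delta}$. The probability that no degree exceeds $\Delta$
is at most $\exp(-c_1n\Delta^{1-\tau})$, which tends to $0$ by
\eqref{eq:delta}. Also $L_n\le2\mu n$ w.h.p., by the law of large numbers.
Condition on a degree sequence with $L_n\le2\mu n$ that has a vertex $w$ of
degree greater than $\Delta$.

Fix a hub $x\ne w$. Generate the matching one edge at a time, and in each of
the first $\lfloor h_n/2\rfloor$ steps pair a free half-edge of $x$ and sample
the weight of the new edge. This is possible because a step uses at most two
half-edges of $x$. A step uses at most one half-edge of $w$, so at least
$\Delta/2$ of those remain free. Thus, whatever happened before, each step
joins $x$ to $w$ by an edge of weight at most $\ell$ with probability at least
$p\Delta/(4\mu n)$. Since $h_n\Delta=n^{1+\delta}$, all steps fail with
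probability at most
\[
\exp\Big(-\Big\lfloor\frac{h_n}2\Big\rfloor\frac{p\Delta}{4\mu n}\Big)
=o(n^{-2}).
\]
By a union bound, w.h.p.\ every hub other than $w$ has such an edge to $w$.
\end{proof}

\begin{remark}[Parallel edges are only a convenience]
The lemma remains true if just one edge is kept from each set of parallel
edges, independently of the weights. Indeed, by \eqref{eq:delta} and
Chebyshev's inequality, w.h.p.\ at least $n^\kappa$ vertices have degree
greater than $\Delta$, for some $\kappa>0$. By the last display with $p=1$,
w.h.p.\ each of them is adjacent to every other hub. Any two hubs are then
joined by at least $n^\kappa-2$ edge-disjoint paths of two edges. All of these
have weight greater than $2\ell$ with probability at most
$(1-p^2)^{n^\kappa-2}=o(n^{-2})$. We do not use this remark below.
\end{remark}

\section{Proof of Theorem \ref{thm:1}}

We first combine the three lemmas.

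\begin{proof}[Proof of Proposition \ref{prop}]
Fix a shape $f$. On $Q_f$, let $\mathbf Y$ be the vector of weights of all tree
edges with at least one endpoint in $f$. The explorations inspect only edges
incident to listed vertices. So the event that they produce $f$ and that
$R_n\in[a,b]$ has the form $Q_f\cap\{\mathbf Y\in A_f\}$, for a Borel set
$A_f$.

On $\widetilde Q_f$, let $\widetilde{\mathbf Y}$ be the corresponding vector in
the unfoldings. Since the copy of $f$ is induced, its entries belong to
distinct edges of $\CM$. Hence $\widetilde{\mathbf Y}$ given $\widetilde Q_f$
has the same i.i.d.\ law as $\mathbf Y$ given $Q_f$. Set
\[
E_f=\widetilde Q_f\cap\{\widetilde{\mathbf Y}\in A_f\}.
\]
On $E_f$, the stopped explorations of Section \ref{sec:explore}, run on the two
unfoldings, produce $f$. In particular, the events $E_f$ are disjoint.

Let $E$ be their union over all $f$ with $s(f)\le s_n:=h_n\log n$. Since
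$s_n=o(\sqrt n)$, Lemmas \ref{lem:count} and \ref{lem:size} give, uniformly in
$a$ and $b$,
\begin{equation}\label{eq:E}
\begin{aligned}
\Pv(E)&\ge(1-s_n^2/n)^3\,
\Pv\big(a\le R_n\le b,\ S_n^{(1)}+S_n^{(2)}\le s_n\big)\\
&\ge\Pv(a\le R_n\le b)-o(1).
\end{aligned}
\end{equation}

Suppose that $E$ occurs. Let $U_1\ni u$ and $U_2\ni v$ be the sets of graph
vertices reached by the two explorations, and let $t_1,t_2$ be the weights of
the paths to the hubs at which they stop. Then $a\le t_1+t_2\le b$.

\emph{Lower bound.} Take a self-avoiding path from $u$ to $v$. Its initial
segment, up to and including the first edge that leaves $U_1$, is an unlisted
vertex of the unfolding at $u$. By \eqref{eq:order}, this segment has weight at
least $t_1$. Likewise, the initial segment of the reversed path, up to its
first exit from $U_2$, has weight at least $t_2$. Every edge of the first
segment meets $U_1$, every edge of the second meets $U_2$, and no edge of the
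graph meets both sets. So the segments share no edge, and
$W_n(u,v)\ge t_1+t_2\ge a$.

\emph{Upper bound.} If the event of Lemma \ref{lem:hubs} also occurs, joining
the two hubs gives $W_n(u,v)\le t_1+t_2+2\ell\le b+2\ell$. That event fails
with probability $o(1)$, so \eqref{eq:E} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Finiteness of $V$ is the usual zero--one argument. Let $\eta$ be the
probability that the subtree of a given child of the root does not explode. A
tree explodes exactly when the subtree of one of the root's finitely many
children does. Thus $\eta=\E[\eta^B]$ and $\Pv(V=\infty)=\E[\eta^D]$.
Explosiveness gives $\eta<1$. Since $B\ge1$ and $\Pv(B\ge2)>0$, we have
$\E[z^B]<z$ for $0<z<1$. So $\eta=0$, and $V<\infty$ almost surely.

Next, $F_Y(\ell)>0$ for every $\ell>0$. Otherwise $t(x)\ge g\ell$ throughout
generation $g$, and $V=\infty$ because generations are finite. We may therefore
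apply Proposition \ref{prop} with any $\ell>0$. For real $y$, the intervals
$[-\infty,y-2\ell]$ and $[y+\ell,\infty]$ give
\begin{equation}\label{eq:sandwich}
\Pv(R_n\le y-2\ell)-o(1)\le\Pv(W_n(u,v)\le y)\le\Pv(R_n\le y+\ell)+o(1).
\end{equation}
By \eqref{eq:TV}, $R_n\uparrow V^{(1)}+V^{(2)}$ almost surely. Let
$n\to\infty$ and then $\ell\downarrow0$. It follows that
$\Pv(W_n(u,v)\le y)\to\Pv(V^{(1)}+V^{(2)}\le y)$ at every continuity point $y$
of the limit.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

By Proposition \ref{prop}, it suffices to estimate $T_n$. We use two familiar
ideas: generation sizes grow doubly exponentially \cite{Davies}, and a greedy
path keeps pace with them \cite{RN,ADGO}. Put $\gamma=1/|\log(\tau-2)|$.

\begin{lemma}[Time to reach a hub]\label{lem:loglog}
If $Y=1+X$ with $\inf\operatorname{supp}(X)=0$, then
$T_n/\log\log n\convp\gamma$.
\end{lemma}

\begin{proof}
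For $r>1$ and $K\ge3$, write $z_g=K^{r^g}$, so that $z_{g+1}=z_g^r$.

\emph{Lower bound.} Fix $r>1/(\tau-2)$ and $\theta\in(1/r,\tau-2)$. Then
$\E[B^\theta]<\infty$ by \eqref{eq:Ds}. Let $Z_g$ be the size of generation
$g$. By Markov's inequality and the subadditivity of $x\mapsto x^\theta$,
\[
\Pv(Z_g\le z_g,\ Z_{g+1}>z_{g+1})\le\E[B^\theta]\,z_g^{1-r\theta}
\qquad(g\ge1).
\]
Sum over $g$ and add $\Pv(Z_1>z_1)$. With probability tending to $1$ as
$K\to\infty$, we find that $Z_g\le z_g$ for all $g\ge1$. On this event, a hub
in generation $g$ forces $h_n-1\le z_{g+1}$. As all weights are at least $1$,
this gives $T_n\ge\log\log n/\log r-O(1)$ for fixed $K$.

\emph{Upper bound.} Fix $1<r<1/(\tau-2)$ and $\varepsilon>0$, and put
$p=F_Y(1+\varepsilon)>0$. Follow first children from the root until reaching a
non-root vertex $y_0$ of degree greater than $z_0$. This vertex exists almost
surely and does not depend on $n$. Given $y_g$ of degree greater than $z_g$,
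let $y_{g+1}$ be its first child that has degree greater than $z_{g+1}$ and is
attached by an edge of weight at most $1+\varepsilon$.

The vertex $y_g$ has at least $z_g/2$ children, whose degrees and edge weights
have not been inspected. By \eqref{eq:Ds}, the construction ever fails with
probability at most
\[
\sum_{g\ge0}\exp\big(-\tfrac12\,p\,c_2\,z_g^{1-r(\tau-2)}\big),
\]
which tends to $0$ as $K\to\infty$. If it never fails, take
$g=\lceil\log\log n/\log r\rceil$. Then $z_g\ge n$, so $y_g$ is a hub and
$T_n\le t(y_0)+(1+\varepsilon)g$.

In both bounds let $n\to\infty$, then $K\to\infty$, and finally
$r\to1/(\tau-2)$ and $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For $\varepsilon>0$, apply Proposition \ref{prop} with $\ell=2$,
$a=(2\gamma-\varepsilon)\log\log n$ and $b=(2\gamma+\varepsilon)\log\log n$.
With Lemma \ref{lem:loglog}, this gives $W_n(u,v)/\log\log n\convp2\gamma$.
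We never assumed $F_Y$ continuous, so the case $X\equiv0$ gives
$\mathcal D_n(u,v)/\log\log n\convp2\gamma$. The claim for the hopcount follows
from $\mathcal D_n(u,v)\le H_n(u,v)\le W_n(u,v)$.
\end{proof}

\end{document}
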